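\documentclass[10pt]{amsart}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the final state theorem for NLS]{A short proof of the large data final state theorem for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassell and Jia solved the final state problem for the defocusing nonlinear Schr\"odinger equation with a time-dependent potential, in dimensions $1$, $2$ and $3$, for data of any size in a module regularity space. We give a short proof of their theorem, rates of convergence included, which is the same in all three dimensions. Besides the Sobolev, H\"older and Gronwall inequalities, the only estimate it needs is the $L^{4/3}\to L^4$ bound for the free propagator. In particular it uses no Strichartz estimates, no $H^1$ Cauchy theory and no $1$-cusp calculus. We also recover their extension to nontrapping metrics, for which we quote a linear estimate of Marzuola, Metcalfe and Tataru.
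\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and its final states}
We study the defocusing equation
\begin{equation}\label{eq:NLS}
(D_t+\Delta+V)u=-|u|^{p-1}u\qquad\text{on }\R_t\times\R^n_z .
\end{equation}
Here $D_t=-i\partial_t$, $D_j=-i\partial_{z_j}$, $\Delta=\sum_jD_j^2$, the potential $V(t,z)$ is real, and $p$ is an odd integer with
\begin{equation}\label{eq:np}
n=1,\ p\ge5,\qquad\text{or}\qquad n=2,\ p\ge3,\qquad\text{or}\qquad n=3,\ p=3 .
\end{equation}
At large times a free wave has the form $(4\pi it)^{-n/2}e^{i|z|^2/4t}f(z/2t)$. We therefore associate with $u$ the function
\begin{equation}\label{eq:U}
U(t,\zeta)=(4\pi it)^{n/2}e^{-it|\zeta|^2}u(t,2t\zeta),\qquad t\neq0,
\end{equation}
and call its limits as $t\to\pm\infty$ the \emph{final states} of $u$. The final state problem asks for a solution with a prescribed limit at $+\infty$.

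\subsection{Main result}
Put $\ang t=(1+t^2)^{1/2}$, $J_j=2tD_j-z_j$ and $\Omega_{ij}=z_jD_i-z_iD_j$. Solutions and potentials are measured with the respective sets of generators
\[
\M_t=\{\Id,\ D_j,\ J_j,\ \Omega_{ij}\},\qquad \V_t=\{\Id,\ \ang tD_j,\ \Omega_{ij}\},
\]
through the norms
\[
\|u\|_{k,t}^2=\sum_{A_1,\dots,A_k\in\M_t}\|A_1\cdots A_ku\|_{L^2}^2,\qquad
[V]_{k,t}^2=\sum_{X_1,\dots,X_k\in\V_t}\|X_1\cdots X_kV\|_{L^2}^2 .
\]
The linear span of $\M_t$ does not depend on $t$. Hence the norms $\|\cdot\|_{k,t}$ are equivalent, locally uniformly in $t$, and they define a single Hilbert space $\W^k\subset H^k(\R^n)$. We give it the norm $\|\cdot\|_{k,0}$.

\begin{thm}[Hassell--Jia \cite{HJ}]\label{thm:main}
Assume \eqref{eq:np}, let $k\ge2$ be an integer, and let $V$ be real and measurable with $[V(t)]_{k,t}\le C\ang t^{-1}$. For every $f_+\in\W^k$ there is exactly one solution $u$ of \eqref{eq:NLS} such that $\|u(t)\|_{k,t}\in L^\infty(\R_t)$ and $U(t)\to f_+$ in $\W^k$ as $t\to+\infty$. It has the following properties.
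\begin{enumerate}
\item[(i)] There is $f_-\in\W^k$ such that $U(t)\to f_-$ in $\W^k$ as $t\to-\infty$. Both limits also hold uniformly in $\zeta$.
\item[(ii)] $\|U(t)-f_\pm\|_{k-2,0}=O(|t|^{-\gamma})$ as $t\to\pm\infty$, where $\gamma=\min(1,n/2)$.
\item[(iii)] $u\in C(\R;\W^k)$ and $\|\partial_tu\|_{k-2,t}\in L^\infty(\R_t)$. In particular $u$ is locally Lipschitz with values in $\W^{k-2}$.
\item[(iv)] If $t\mapsto V(t)$ is continuous in the norm $[\,\cdot\,]_{k-2,0}$, then $u\in C^1(\R;\W^{k-2})$.
\end{enumerate}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{HJ}. There $\W^k$ is called $\W^k_{\mathcal N}$, and the norm of $\W^k_{\M_t}$ is $\|\cdot\|_{k,t}$, up to a uniformly equivalent modification for $|t|\le1/2$. The $C^{0,1}$ regularity established there is (iii). The potential is measured in \cite{HJ} with
\[
\M_{t,0}=\{\Id,\ \Omega_{ij},\ 2tD_j,\ D_j+z_j/2t\},
\]
where $t$ is replaced by $t+1$ if $|t|\le1/2$. Every member of $\V_t$ is a bounded multiple of a member of $\M_{t,0}$, so the hypotheses of \cite{HJ} imply ours. Ours are slightly weaker, since we do not use the weights $z_j/2t$.
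\end{rmk}

\begin{rmk}
The extension to metric perturbations, \cite[Theorem 6.1]{HJ}, is proved in Section~\ref{sec:metric}. The proof of Theorem~\ref{thm:main} does not depend on that section.
\end{rmk}

\subsection{Related literature}
Gell-Redman, Gomes and Hassell \cite{GGH} treated small final states in $\W^k$ by microlocal methods. For large data we know of no proof other than that of \cite{HJ}.

The techniques used below are classical. The pseudoconformal identity is due to Ginibre and Velo \cite{GV79}; see also \cite[Chapter 7]{Caz}. Its sum with the ordinary energy is, up to normalization, the energy of the lens transform of $u$, as used for instance in \cite{BGTV}. The use of $J$ to obtain decay from Sobolev inequalities is the Schr\"odinger version of Klainerman's method \cite{Kl,Con}, and the pseudoconformal description of the asymptotics appears in \cite{TY}.

Inserting the $L^{r'}\to L^r$ bound into Duhamel's formula, to improve on the information given by the conservation laws, is the method of the early work on smooth solutions \cite{BCF,LS,GV84,HT}. Lemma~\ref{lem:L4} is an instance of it. Removing a weak singularity from a Gronwall inequality by H\"older's inequality is also a known device \cite{Med}.

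\subsection{Comparison with the article \cite{HJ}}
From \cite{HJ} we take the function spaces and the general plan, which is to contract near $t=+\infty$ and continue by a priori bounds. We use none of its results.

The a priori bound in \cite{HJ} is reached as follows. A global $H^1$ solution is constructed, and its decay is proved in two passes through the pseudoconformal identity. Strichartz estimates, with cases according to $n$ and $p$, place it in $L^{p-1}_tL^\infty_z$. A family of Gagliardo--Nirenberg inequalities then converts this into control of $k$ generators. The product estimates are derived from the $1$-cusp calculus.

We control a different quantity, namely the $L^4$ norm of \emph{one} generator applied to $u$. This choice does three things. It dominates $\|u\|_{L^\infty}$, because $4>n$. It bounds directly the terms in which two generators fall on different factors of the nonlinearity, so no interpolation inequality is needed. Finally, it obeys a \emph{linear} integral inequality, whose coefficient $\||u|^{p-1}\|_{L^2}$ is controlled by the energy.

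\subsection{Outline of the proof, and structure of the paper}
Section~\ref{sec:spaces} derives the product estimates from the Leibniz rule and Sobolev embedding. In Section~\ref{sec:contraction} they turn \eqref{eq:NLS} into an ordinary differential equation in $\W^k$ on the compact interval $[-\infty,+\infty]$. In Section~\ref{sec:global} we show that its solutions stay bounded, by applying Gronwall's inequality to an energy, then to the $L^4$ norm, and then to $\|u\|_{k,t}$. This proves Theorem~\ref{thm:main}. Section~\ref{sec:metric} treats variable metrics.

\section{Module regularity spaces}\label{sec:spaces}

Implicit constants in this section are independent of $t$.

\subsection{The free evolution}
Let $S(t)=e^{-it\Delta}$, and write $A(t)$ for a generator in $\M_t$. Taking Fourier transforms gives
\begin{equation}\label{eq:commute}
A(t+s)S(t)=S(t)A(s),\qquad\text{and hence}\qquad \|S(t)v\|_{k,t+s}=\|v\|_{k,s}.
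\end{equation}
If $B$ is a product of $k$ generators and $v\in\W^k$, then $B(0)S(t)v=S(t)B(-t)v$, and $B(-t)v$ is a polynomial in $t$ with coefficients in $L^2$. So $S(t)$ is a strongly continuous group on $\W^k$. Since $\|\Delta v\|_{k-2,t}\lesssim\|v\|_{k,t}$, integrating $\partial_\tau S(\tau)v=-iS(\tau)\Delta v$ gives
\begin{equation}\label{eq:Lip}
\|S(\tau)v-v\|_{k-2,0}\lesssim|\tau|\,\|v\|_{k,0},\qquad|\tau|\le1 .
\end{equation}

The Fourier transform $\hat v(\zeta)=\int e^{-iz\cdot\zeta}v(z)\,dz$ permutes the members of $\M_0$ up to sign, so it is an isomorphism of $\W^k$. The kernel of $S(t)$ is $(4\pi it)^{-n/2}e^{i|z-y|^2/4t}$. Expanding the square shows that, if $u(t)=S(t)w(t)$, then $U(t)$ is the Fourier transform of $e^{i|y|^2/4t}w(t,y)$. That is,
\begin{equation}\label{eq:profile}
U(t)=S(-1/4t)\,\hat w(t).
\end{equation}
The same expansion and the Hausdorff--Young inequality give
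\begin{equation}\label{eq:disp}
\|S(t)v\|_{L^4}\lesssim|t|^{-n/4}\|v\|_{L^{4/3}} .
\end{equation}

\subsection{$L^r$ estimates}
\begin{lmm}\label{lem:Sob}
If $W^{1,q}(\R^n)\subset L^r(\R^n)$, then
\begin{align*}
\|V\|_{L^r}&\lesssim\ang t^{n/r-n/q}\big(\|V\|_{L^q}+\|\ang tDV\|_{L^q}\big),\\
\|u\|_{L^r}&\lesssim\ang t^{n/r-n/q}\big(\|u\|_{L^q}+\|Du\|_{L^q}+\|Ju\|_{L^q}\big).
\end{align*}
\end{lmm}

\begin{proof}
The first inequality is the embedding applied to $V(\ang t\,\cdot)$. For the second, note that $\nabla|u|^2=-2\Im(\bar u\,Du)$ and $2t\nabla|u|^2=-2\Im(\bar u\,Ju)$. Hence $\ang t\big|\nabla|u|\big|\le|Du|+|Ju|$, and we can apply the first inequality to $|u|$.
\end{proof}

The quantity on which the proof rests is
\[
\|u\|_{*,t}=\ang t^{n/4}\sum_{A\in\M_t}\|Au\|_{L^4}.
\]
For $n\le3$ we have $W^{1,4}\subset L^\infty$ and $H^1\subset L^4$, so the lemma gives
\begin{equation}\label{eq:Sob}
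\ang t^{n/2}\|u\|_{L^\infty}\lesssim\|u\|_{*,t}\lesssim\|u\|_{2,t}.
\end{equation}
The same inequalities hold for potentials, with $\V_t$ in place of $\M_t$.

\subsection{Products}
Write $N(u_1,\dots,u_p)=u_1\bar u_2u_3\cdots\bar u_{p-1}u_p$ and $N(u)=N(u,\dots,u)=|u|^{p-1}u$. A generator $A\ne\Id$ in $\M_t$ is the sum of a real function and an operator $A^\flat\in\{D_j,2tD_j,\Omega_{ij}\}$. The latter is a bounded multiple of a member of $\V_t$. Since $\overline{A^\flat u}=-A^\flat\bar u$ and $p$ is odd, we have the Leibniz rules
\begin{equation}\label{eq:Leibniz}
\begin{aligned}
A(Vu)&=(A^\flat V)u+V\,Au,\\
AN(u_1,\dots,u_p)&=\sum_{i=1}^p(-1)^{i-1}N(u_1,\dots,Au_i,\dots,u_p).
\end{aligned}
\end{equation}

\begin{lmm}\label{lem:product}
For $k\ge2$,
\begin{align}
\|Vu\|_{k,t}&\lesssim\ang t^{-n/2}[V]_{k,t}\|u\|_{k,t},\qquad
\|Vu\|_{k-2,t}\lesssim[V]_{k-2,t}\|u\|_{k,t},\label{eq:Vu}\\
\|N(u)-N(v)\|_{k,t}&\lesssim\ang t^{-2}\big(\|u\|_{k,t}+\|v\|_{k,t}\big)^{p-1}\|u-v\|_{k,t},\label{eq:NLip}\\
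\|N(u)\|_{k,t}&\lesssim\ang t^{-2}\,m_k^{p-1}\,\|u\|_{k,t},\label{eq:tame}
\end{align}
where $m_2=\|u\|_{*,t}$, and $m_k=\|u\|_{k-1,t}$ for $k\ge3$.
\end{lmm}

\begin{proof}
Applying $k$ generators to $Vu$ produces bounded multiples of terms $(XV)(Bu)$. Here $X$ is a product of $i$ members of $\V_t$, $B$ is a product of $j$ members of $\M_t$, and $i+j\le k$. Estimate such a term in $L^2\times L^\infty$ if $j\le k-2$, and in $L^\infty\times L^2$ if $i\le k-2$. The only other case is $k=2$, $i=j=1$, where we use $L^4\times L^4$. In each case \eqref{eq:Sob} gives the first bound in \eqref{eq:Vu}. For the second bound, $i+j\le k-2$ and we always use $L^2\times L^\infty$.

Two generators applied to $N(u_1,\dots,u_p)$ fall either on one factor or on two different factors. Hence
\begin{equation}\label{eq:expand}
\begin{aligned}
\|N(u_1,\dots,u_p)\|_{2,t}\lesssim{}&\sum_i\|u_i\|_{2,t}\prod_{l\ne i}\|u_l\|_{L^\infty}\\
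&+\sum_{i\ne j}\ \sum_{A,A'\in\M_t}\|Au_i\|_{L^4}\|A'u_j\|_{L^4}\prod_{l\ne i,j}\|u_l\|_{L^\infty}.
\end{aligned}
\end{equation}
By \eqref{eq:Sob} and $n(p-1)\ge4$, the right side is $\lesssim\ang t^{-2}\sum_i\|u_i\|_{2,t}\prod_{l\ne i}\|u_l\|_{*,t}$. This proves \eqref{eq:tame} for $k=2$.

For general $k$, first distribute $k-2$ generators by \eqref{eq:Leibniz}. Then use the bound just proved, with $\|\cdot\|_{*,t}\lesssim\|\cdot\|_{2,t}$, to get
\[
\|N(u_1,\dots,u_p)\|_{k,t}\lesssim\ang t^{-2}\sum_{j_1+\dots+j_p=k-2}\ \prod_{i=1}^p\|u_i\|_{j_i+2,t}.
\]
Replacing $u$ by $v$ one factor at a time gives \eqref{eq:NLip}. If $k\ge3$, at most one $j_i$ equals $k-2$, which gives \eqref{eq:tame}.
\end{proof}

\section{The contraction mapping argument}\label{sec:contraction}

Set $F(t,u)=V(t)u+N(u)$, so that \eqref{eq:NLS} reads $i\partial_tu=\Delta u+F$. By a \emph{solution} on an interval we mean a distributional solution in $L^\infty_{\mathrm{loc}}\W^k$. For such $u$, Lemma~\ref{lem:product} gives $F\in L^\infty_{\mathrm{loc}}\W^k$. In terms of $w(t)=S(-t)u(t)$, the equation is then equivalent to
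\begin{equation}\label{eq:ODE}
w(t)=w(t_0)+\int_{t_0}^t\Phi(s,w(s))\,ds,\qquad\Phi(s,w)=-iS(-s)F(s,S(s)w),
\end{equation}
after changing $u$ on a null set of times. In particular $w$ is locally Lipschitz in $\W^k$, and $u$ is continuous in $\W^k$.

Let $a(t)=\ang t^{-1-\gamma}$, which is integrable on $\R$. We have $\Phi(t,0)=0$ and $\|w(t)\|_{k,0}=\|u(t)\|_{k,t}$. By \eqref{eq:commute}, \eqref{eq:Vu} and \eqref{eq:NLip},
\begin{equation}\label{eq:PhiLip}
\|\Phi(t,w_1)-\Phi(t,w_2)\|_{k,0}\le C_R\,a(t)\|w_1-w_2\|_{k,0}\qquad\text{if }\|w_1\|_{k,0},\|w_2\|_{k,0}\le R .
\end{equation}
So \eqref{eq:ODE} also makes sense when $t$ or $t_0$ is infinite.

\begin{prop}\label{prop:local}
Let $I\subset[-\infty,+\infty]$ be a closed interval, let $t_0\in I$, and let $\|w_0\|_{k,0}\le R$. Then \eqref{eq:ODE} has at most one solution $w\in C(I;\W^k)$ with $w(t_0)=w_0$. It has one if $C_{2R}\int_Ia\le1/2$.
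\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:PhiLip} and Gronwall's inequality. Under the smallness condition, the right side of \eqref{eq:ODE} maps the closed ball of radius $2R$ in $C(I;\W^k)$ to itself, with Lipschitz constant at most $1/2$.
\end{proof}

If $w$ is a bounded solution on $(T_*,T]$, then $w'$ is integrable by \eqref{eq:PhiLip}. So $w$ has a limit at $T_*$, even if $T_*=-\infty$. If $T_*$ is finite, the proposition continues $w$ past $T_*$. Thus global existence and the existence of $f_-$ both reduce to a bound on $w$.

\section{Global properties}\label{sec:global}

\subsection{A priori estimates}
In this subsection $u$ is a solution on $(T_*,T]$, where $-\infty\le T_*<T<\infty$. Constants may depend on $V$, $T$ and $u(T)$, but not on $t$ or $T_*$. We abbreviate $F(s)=F(s,u(s))$. By \eqref{eq:ODE},
\begin{equation}\label{eq:Duhamel}
u(t)=S(t-T)u(T)+i\int_t^TS(t-s)F(s)\,ds .
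\end{equation}

\begin{lmm}\label{lem:energy}
We have $\|u\|_{L^2}+\|Du\|_{L^2}+\|Ju\|_{L^2}\lesssim1$ on $(T_*,T]$.
\end{lmm}

\begin{proof}
Put
\[
P=\frac2{p+1}\int|u|^{p+1},\qquad E=\|u\|_{L^2}^2+\|Du\|_{L^2}^2+\|Ju\|_{L^2}^2+(1+4t^2)P .
\]
These are locally Lipschitz functions of $t$. Indeed $\|A(t)u\|_{L^2}=\|A(0)w\|_{L^2}$ for each generator, while $u$ is locally bounded in $L^\infty$ and locally Lipschitz in $L^2$.

Write $F=Gu$, where $G=V+|u|^{p-1}$ is real. The mass is then constant. For $A=D_j$ or $J_j$, equations \eqref{eq:ODE} and \eqref{eq:Leibniz} give
\[
\frac d{dt}\|Au\|_{L^2}^2=2\Im\int A(Gu)\,\overline{Au}=2\Im\int(A^\flat G)\,u\,\overline{Au}.
\]
Summing over these generators,
\begin{equation}\label{eq:Ederiv}
\frac d{dt}\big(\|Du\|_{L^2}^2+\|Ju\|_{L^2}^2\big)=-2\int\nabla G\cdot\Re\big(\bar u\,(Du+2tJu)\big).
\end{equation}
By Lemma~\ref{lem:Sob}, the contribution of $V$ to the right side is bounded by
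\[
C\|\ang tDV\|_{L^4}\|u\|_{L^4}E^{1/2}\lesssim\ang t^{-1-n/2}E\le a(t)E .
\]
For the contribution of $|u|^{p-1}$, note that $Du+2tJu=(1+4t^2)Du-2tzu$. Integration by parts gives
\begin{gather*}
P'=2\Im\int|u|^{p-1}\bar u\,\Delta u=2\int\nabla|u|^{p-1}\cdot\Re(\bar u\,Du),\\
\int|u|^2\,z\cdot\nabla|u|^{p-1}=\frac{p-1}{p+1}\int z\cdot\nabla|u|^{p+1}=-\frac{n(p-1)}2P .
\end{gather*}
So this contribution is $-(1+4t^2)P'-2n(p-1)tP$, and therefore
\[
-E'=2\big(n(p-1)-4\big)\,tP+O\big(a(t)E\big).
\]
The first term on the right is nonpositive for $t\le0$, and is at most $CE$ for $t\ge0$. Hence $-E'\lesssim(\mathbf 1_{\{t\ge0\}}+a)E$. The coefficient is integrable on $(-\infty,T]$, so $E$ is bounded.
\end{proof}

\begin{lmm}\label{lem:L4}
We have $\|u(t)\|_{*,t}\lesssim1$ on $(T_*,T]$.
\end{lmm}

\begin{proof}
Let $y(t)=\sum_{A\in\M_t}\|Au(t)\|_{L^4}$, which is continuous. Under \eqref{eq:np} we have $H^1\subset L^{2(p-1)}$ and $n(p-2)\ge2$. So Lemmas~\ref{lem:Sob} and~\ref{lem:energy} give
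\[
\big\||u(s)|^{p-1}\big\|_{L^2}\lesssim\ang s^{-n(p-2)/2}\le\ang s^{-1}.
\]
By \eqref{eq:Leibniz} and H\"older's inequality, for every $A\in\M_s$,
\[
\|AF(s)\|_{L^{4/3}}\lesssim\Big([V(s)]_{1,s}+\big\||u(s)|^{p-1}\big\|_{L^2}\Big)y(s)\lesssim\ang s^{-1}y(s).
\]
Apply the generators to \eqref{eq:Duhamel} and commute them through $S$ by \eqref{eq:commute}. Using \eqref{eq:Sob} for the free term and \eqref{eq:disp} for the integral, we obtain the linear inequality
\begin{equation}\label{eq:Volterra}
y(t)\lesssim\ang t^{-n/4}+\int_t^T|t-s|^{-n/4}\ang s^{-1}y(s)\,ds .
\end{equation}
Since $5n/16<1$, splitting the integral at $|t-s|=\ang t/2$ shows that
\[
\int_\R|t-s|^{-5n/16}\ang s^{-5/4}\,ds\lesssim\ang t^{-5n/16}.
\]
H\"older's inequality with exponents $5/4$ and $5$ therefore turns \eqref{eq:Volterra} into
\[
y(t)^5\lesssim\ang t^{-5n/4}\Big(1+\int_t^Ty(s)^5\,ds\Big).
\]
As $\ang t^{-5n/4}$ is integrable, Gronwall's inequality bounds the expression in parentheses. Thus $y(t)\lesssim\ang t^{-n/4}$.
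\end{proof}

\begin{prop}\label{prop:bound}
We have $\|u(t)\|_{k,t}\lesssim1$ on $(T_*,T]$.
\end{prop}

\begin{proof}
For $2\le j\le k$, equations \eqref{eq:Duhamel}, \eqref{eq:commute}, \eqref{eq:Vu} and \eqref{eq:tame} give
\[
\|u(t)\|_{j,t}\le\|u(T)\|_{j,T}+C\int_t^Ta(s)\big(1+m_j(s)^{p-1}\big)\|u(s)\|_{j,s}\,ds .
\]
By Gronwall's inequality, a bound on $m_j$ gives a bound on $\|u(t)\|_{j,t}=m_{j+1}(t)$. Lemma~\ref{lem:L4} bounds $m_2$, and the result follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Existence.} Proposition~\ref{prop:local} with $t_0=+\infty$ gives a solution $w$ on some interval $[T,+\infty]$, with $\hat w(+\infty)=f_+$. By Proposition~\ref{prop:bound}, its maximal continuation to the left is bounded. As explained at the end of Section~\ref{sec:contraction}, it follows that $w\in C([-\infty,+\infty];\W^k)$. Put $u(t)=S(t)w(t)$ and $f_-=\hat w(-\infty)$.

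\emph{Convergence.} By \eqref{eq:profile},
\begin{equation}\label{eq:split}
U(t)-f_\pm=S(-1/4t)\big(\hat w(t)-f_\pm\big)+\big(S(-1/4t)-\Id\big)f_\pm .
\end{equation}
Let $t\to\pm\infty$. By \eqref{eq:ODE} and \eqref{eq:PhiLip}, the first term is $O\big(\int_{|t|}^\infty a\big)=O(|t|^{-\gamma})$ in $\W^k$. The second tends to zero in $\W^k$ by strong continuity, and is $O(|t|^{-1})$ in $\W^{k-2}$ by \eqref{eq:Lip}. Since $\W^k\subset L^\infty$, this proves the convergence to $f_+$, as well as (i) and (ii).

\emph{Uniqueness.} For any solution with $\|u(t)\|_{k,t}$ bounded, $w$ is bounded, so it extends continuously to $[-\infty,+\infty]$. By \eqref{eq:profile}, the final state at $+\infty$ is $\hat w(+\infty)$. This determines $w$, by Proposition~\ref{prop:local}.

\emph{Regularity.} We know that $u\in C(\R;\W^k)$. In the equation
\[
i\partial_tu=\Delta u+Vu+N(u),
\]
the right side is bounded in $\|\cdot\|_{k-2,t}$ by Lemma~\ref{lem:product}. This proves (iii). The terms $\Delta u$ and $N(u)$ are continuous in $\W^{k-2}$. Under the hypothesis of (iv), so is $Vu$, by the second bound in \eqref{eq:Vu} with the norms taken at time $0$. This proves (iv). \qed

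\section{Metric perturbation}\label{sec:metric}

Let $g(t)$ be a smooth family of metrics on $\R^n$ that is Euclidean outside a compact subset of spacetime. Assume that each $g(t)$ is nontrapping, and write $\Delta_g$ for the nonnegative Laplace--Beltrami operator of $g(t)$.

\begin{thm}[Hassell--Jia \cite{HJ}]\label{thm:metric}
Theorem~\ref{thm:main} holds with $\Delta_g$ in place of $\Delta$ in \eqref{eq:NLS}.
\end{thm}

Fix a compact interval $I=[T_0,T_1]$ outside which $g$ is Euclidean. For $t\in I$ the norms $\|\cdot\|_{j,t}$ are uniformly equivalent.

\subsection{The linear equation}
We quote two linear results. First, $D_t+\Delta_g$ has a propagator $S_g(t,s)$, $t,s\in I$, which is strongly continuous and uniformly bounded on every $H^m$ \cite{Kato}.

The second is the local smoothing and Strichartz estimate \cite[Theorem 1.13]{MMT}, which builds on \cite{Doi,ST}. Define $r$ by $2/p+n/r=n/2$. Under \eqref{eq:np} we have $\max(2,n)<r<\infty$. For every $\chi\in C_c^\infty(\R^n)$,
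\begin{equation}\label{eq:MMT}
\|v\|_{L^p(I;L^r)}+\|\chi v\|_{L^2(I;H^{1/2})}\lesssim\|v\|_{L^\infty(I;L^2)}+\|(D_t+\Delta_g)v\|_{L^1(I;L^2)} .
\end{equation}
The cited theorem applies to $D_t+\sum D_ig^{ij}D_j$. This differs by a bounded function from the conjugate of $D_t+\Delta_g$ by $(\det g)^{1/4}$. The theorem requires nontrapping uniformly in $t$, which holds here by compactness.

\begin{lmm}\label{lem:linear}
The operators $S_g(t,s)$ are uniformly bounded on each $\W^j$, and strongly continuous there in each of $t$ and $s$. Moreover, uniformly in $s$,
\begin{equation}\label{eq:Str}
\|S_g(\cdot,s)\phi\|_{L^p(I;L^\infty)}\lesssim\|\phi\|_{H^1}.
\end{equation}
\end{lmm}

\begin{proof}
Schwartz functions are dense in $\W^j$: cut off radially, then mollify. So let $\phi$ be Schwartz and $v=S_g(\cdot,s)\phi$. For even $m$, apply \eqref{eq:MMT} to $(1+\Delta_g)^{m/2}v$. The commutator of $(1+\Delta_g)^{m/2}$ with $D_t+\Delta_g$ has order $m$, so elliptic regularity gives
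\begin{equation}\label{eq:Hm}
\|v\|_{L^p(I;W^{m,r})}+\|\chi v\|_{L^2(I;H^{m+1/2})}\lesssim\|\phi\|_{H^m}.
\end{equation}
Interpolation gives the same for odd $m$. The case $m=1$ implies \eqref{eq:Str}, since $r>n$.

For the bound on $\W^j$ we use local smoothing, as in \cite[Section 6.2]{HJ}. The operator $Q=\Delta_g-\Delta$ has compactly supported coefficients, and $i\partial_tv=\Delta v+Qv$. By the flat Duhamel formula, $v$ is $C^1$ in time with values in the Schwartz space. If $B$ is a product of $j$ members of $\M_t$, then
\[
\frac d{dt}\|Bv\|_{L^2}^2=2\Im\int(B^*BQv)\,\bar v .
\]
The symbol of order $2j+2$ of $B^*BQ$ is real, so the skew-adjoint part of this operator has order at most $2j+1$. Taking $\chi=1$ near the support of $Q$, we bound the right side by $C\|\chi v\|_{H^{j+1/2}}^2$. Integrating and using \eqref{eq:Hm} gives $\|v(t)\|_{j,t}\lesssim\|\phi\|_{j,s}$.

Strong continuity in $t$ follows by density. Strong continuity in $s$ then follows from the uniform bound and $S_g(t,s)=S_g(s,t)^{-1}$.
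\end{proof}

\subsection{Proof of Theorem \ref{thm:metric}}
Sections~\ref{sec:contraction} and~\ref{sec:global} give the solution for $t\ge T_1$, and they continue any $u(T_0)\in\W^k$ to $t=-\infty$. So we only have to cross $I$.

There the substitution $u=S_g(t,T_1)w$ leads to \eqref{eq:ODE} with
\[
\Phi(s,w)=-iS_g(T_1,s)F(s,S_g(s,T_1)w).
\]
This satisfies \eqref{eq:PhiLip} by Lemma~\ref{lem:linear}, so Proposition~\ref{prop:local} applies. It remains to bound $\|u(t)\|_{k,0}$ for a solution on $(T_*,T_1]\subset I$. Uniqueness and (i)--(iv) then follow as before, since $\Delta_g:\W^k\to\W^{k-2}$ is bounded and continuous in $t$.

\emph{Energy.} Let $\mu$ be the Riemannian measure, and put
\[
E_g=\int\Big(|u|^2+|\nabla u|_g^2+\frac2{p+1}|u|^{p+1}\Big)\,d\mu .
\]
Time derivatives of the metric contribute $O(E_g)$ to $E_g'$. The remaining terms are
\[
2\Re\int\partial_tu\,\overline{(u+\Delta_gu+N(u))}\,d\mu=2\Im\int Vu\,\overline{\Delta_gu}\,d\mu .
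\]
After integration by parts, this is $O(\|\nabla V\|_{L^4}\|u\|_{L^4}\|\nabla u\|_{L^2})=O(E_g)$. Hence $u$ is bounded in $H^1$, and consequently $\|F(s)\|_{H^1}\lesssim1+\|u(s)\|_{L^\infty}^{p-1}$.

\emph{The $L^\infty$ norm.} For $T_*<t\le t_0\le T_1$, let $Y(t)=\|u\|_{L^p([t,t_0];L^\infty)}$. Duhamel's formula from $t_0$, together with \eqref{eq:Str} and the inequalities of Minkowski and H\"older, gives
\[
Y(t)\le K+K(t_0-t)^{1/p}\,Y(t)^{p-1},
\]
where $K$ is independent of $t$ and $t_0$. The function $Y$ is continuous and vanishes at $t_0$. So $Y(t)<2K$ as long as $(t_0-t)^{1/p}(2K)^{p-1}<1$. Finitely many such steps cover $(T_*,T_1]$, and thus $\int_{T_*}^{T_1}\|u\|_{L^\infty}^{p-1}\,dt<\infty$.

\emph{Module regularity.} Each $A\in\M_0$ is symmetric. For Schwartz $v$, the cubic case of \eqref{eq:Leibniz} therefore gives
\[
\|Av\|_{L^4}^4=\int\bar v\,A\big(|Av|^2Av\big)\le3\|v\|_{L^\infty}\|Av\|_{L^4}^2\|A^2v\|_{L^2}.
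\]
By density, the classical bound $\|Av\|_{L^4}^2\le3\|v\|_{L^\infty}\|v\|_{2,0}$ holds on $\W^2$. Inserting it in \eqref{eq:expand} yields $\|N(u)\|_{2,0}\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{2,0}$. Duhamel's formula, Lemma~\ref{lem:linear}, \eqref{eq:Vu} and Gronwall's inequality now bound $\|u\|_{2,0}$. The orders $3,\dots,k$ follow from \eqref{eq:tame}, as in Proposition~\ref{prop:bound}. \qed

\section{Conclusion}

We end by noting where the hypotheses enter the proof of Theorem~\ref{thm:main}.

$\bullet$ The defocusing sign and the reality of $V$ are used only in Lemma~\ref{lem:energy}.

$\bullet$ The restriction $p=3$ in dimension $3$ is used only for the embedding $H^1\subset L^{2(p-1)}$ in Lemma~\ref{lem:L4}. The argument does not reach the energy-critical case $n=3$, $p=5$.

$\bullet$ The flatness of the metric enters through \eqref{eq:commute} and \eqref{eq:disp}. Neither is available for a general nontrapping metric, which is why Section~\ref{sec:metric} relies on \eqref{eq:MMT}.

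\begin{thebibliography}{99}

\bibitem{BCF} J.-B. Baillon, T. Cazenave and M. Figueira, \emph{\'Equation de Schr\"odinger non lin\'eaire}, C. R. Acad. Sci. Paris S\'er. A \textbf{284} (1977), 869--872.

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia, \emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, arXiv:2111.07802.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{Con} P. Constantin, \emph{Decay estimates for Schr\"odinger equations}, Comm. Math. Phys. \textbf{127} (1990), 101--108.

\bibitem{Doi} S. Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations \textbf{21} (1996), 163--178.

\bibitem{GGH} J. Gell-Redman, S. Gomes and A. Hassell, \emph{Scattering regularity for small data solutions of the nonlinear Schr\"odinger equation}, arXiv:2305.12429.

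\bibitem{GV79} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. \textbf{32} (1979), 33--71.

\bibitem{GV84} J. Ginibre and G. Velo, \emph{On the global Cauchy problem for some non linear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 309--323.

\bibitem{HJ} A. Hassell and Q. Jia, \emph{The final state problem for the nonlinear Schr\"odinger equation in dimensions 1, 2 and 3}, arXiv:2411.16090.

\bibitem{HT} N. Hayashi and M. Tsutsumi, \emph{$L^\infty(\R^n)$-decay of classical solutions for nonlinear Schr\"odinger equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{104} (1986), 309--327.

\bibitem{Kato} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{17} (1970), 241--258.

\bibitem{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

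\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations}, J. Funct. Anal. \textbf{255} (2008), 1497--1553.

\bibitem{Med} M. Medve\v{d}, \emph{A new approach to an analysis of Henry type integral inequalities and their Bihari type versions}, J. Math. Anal. Appl. \textbf{214} (1997), 349--366.

\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations \textbf{27} (2002), 1337--1372.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{11} (1984), 186--188.

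\end{thebibliography}

\end{document}
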